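\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\begin{document}

\title[Additive functionals by time reversal]{Additive functionals of non-equilibrium exclusion processes: a short proof by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fontes and Xu proved that additive functionals of the weakly asymmetric simple exclusion process on the one-dimensional torus, started out of equilibrium, converge to a Gaussian process. We give a short and self-contained proof of their theorem. Reversing the process in time yields a replacement estimate in the uniform norm, from which the functional limit theorem follows directly.
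\end{abstract}
\keywords{Additive functionals, non-equilibrium fluctuations, exclusion processes, time reversal}

\maketitle

\section{Introduction}

An additive functional of a Markov process $\{\eta_t:t\ge0\}$ is a time integral $\int_0^t h(\eta_s)\,ds$, and a basic problem is to find its scaling limit. For stationary processes there is an extensive theory, which goes back to Kipnis and Varadhan \cite{kv}; see \cite{klo}, and \cite{s00} for exclusion processes. Gon\c calves and Jara \cite{gj} showed that, for conservative systems in dimension one, the limit can be read off from the density fluctuation field. Out of equilibrium less is known. The occupation time of the symmetric exclusion process is studied in \cite{efx,xz} by means of correlation estimates. Fontes and Xu \cite{fx} treated arbitrary local functions of a weakly asymmetric process, building on the relative entropy method of Jara and Menezes \cite{jm}. Their argument is also the one invoked in \cite{z} for a reaction-diffusion model. The aim of this note is to give a simpler proof of the theorem of \cite{fx}.

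In that theorem, particles move on a ring of $n$ sites, with at most one particle per site. They cross the bond $\{x,x+1\}$ at rate $n^2+nF(x/n)$ to the right and $n^2-nF(x/n)$ to the left. The initial law has bounded entropy relative to a product measure with a smooth profile. If $\rho$ is the hydrodynamic profile, $h$ a local function, $\varphi_h(\beta)$ its mean at density $\beta$ and $q$ a positive weight, then
\begin{equation}\label{Gamma}
\Gamma_n^h(t)\,:=\,\sqrt n\int_0^t\frac{h(\eta_s)-\varphi_h(\rho_s(0))}{q_s}\,ds,\qquad 0\le t\le T,
\end{equation}
converges to a Gaussian process.

The main task is to replace $h$ by an average of the density over $\varepsilon n$ sites. In \cite{fx} the cost is estimated on each fixed time interval. A Feynman--Kac bound, with a correction term taken from the proof of the main lemma of \cite{jm}, gives tail estimates, and these are converted into moments of order $\lambda<2$. Three error processes are handled separately. Tightness is then proved for three families of processes by the Kolmogorov--Centsov criterion.

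We estimate the cost with the supremum over time inside the expectation. Let $w_x$ be the centered and normalized occupation variable at $x$. We show in Lemma \ref{two} that
\begin{equation}\label{intro}
\bb E\Big[\sup_{t\le T}\Big|\sqrt n\int_0^t g\,(w_x-w_y)\,ds\Big|\Big]\,\le\,C\|g\|_\infty\sqrt{\frac{y-x}{n}}
\end{equation}
whenever $g$ does not depend on the sites $x,\dots,y$. Every replacement we need is an average of \eqref{intro}, and no separate proof of tightness for $\Gamma^h_n$ is required. To prove \eqref{intro}, we compensate a weighted count of the jumps twice, once forward in time and once backward. When the two martingales are added, the count cancels and a time integral is left. The backward rates involve the unknown law of $\eta_t$. However, the error made by replacing that law with a product measure is controlled by the entropy dissipation, which stays bounded as $n\to\infty$.

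Several ingredients come from earlier work. The comparison with the density field is due to \cite{gj}. The choice of the test function, the decomposition of $h$ by degree and the averaging of the two extreme sites of a monomial are taken from \cite{fx}; for the last device see also \cite{gjs}. Forward-backward martingales are due to Lyons and Zheng \cite{lz} and are the usual route to maximal inequalities for stationary processes \cite{klo}. A non-stationary version appears in \cite{efx}, combined with resolvent and correlation estimates for the symmetric process. The link between time reversal and entropy goes back to F\"ollmer \cite{fo}, and the use of entropy dissipation in replacement lemmas to \cite{gpv}; see \cite{ls} for recent dissipation bounds relative to time-dependent product measures. Our contribution is the maximal inequality of Lemma \ref{max} and the reduction of the theorem to \eqref{intro}.

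As in \cite{fx}, the background consists of the entropy estimate and the density fluctuation theorem of \cite{jm}. We prove both, in the form in which we use them. Thus nothing is assumed beyond standard martingale theory and classical facts on parabolic equations.

Section \ref{sec2} contains the model and the statements. The local replacement lemma is proved in Section \ref{sec3}, and the main theorems are deduced from it in Section \ref{sec4}. The Appendix contains the proofs of the two background results.

\section{The model and main results}\label{sec2}

\subsection{WASEP}
Let $\bb T_n=\bb Z/n\bb Z$, $\bb T=\bb R/\bb Z$ and $\Omega_n=\{0,1\}^{\bb T_n}$. For $\eta\in\Omega_n$, let $\eta^x$ be the configuration in which $\eta(x)$ and $\eta(x+1)$ have been exchanged, and put $\nabla_xf(\eta)=f(\eta^x)-f(\eta)$. Fix $T>0$ and $F\in C^\infty(\bb T)$. The \emph{weakly asymmetric simple exclusion process} $\{\eta_t:t\in[0,T]\}$ is the Markov chain with generator
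\[
L_nf\,=\,n^2\sum_{x\in\bb T_n}c_x\nabla_xf,\qquad c_x(\eta)\,=\,1+\frac1nF\Big(\frac xn\Big)\big(\eta(x)-\eta(x+1)\big).
\]
The diffusive factor is included in $L_n$, so our $\eta_t$ is the $\eta_{tn^2}$ of \cite{fx}. We always take $n$ large; in particular $1/2\le c_x\le3/2$.

\subsection{Scaling limits}
Write $\mc X(\beta)=\beta(1-\beta)$. Fix a smooth profile $\rho_0:\bb T\to(0,1)$, and let $\rho$ solve the hydrodynamic equation
\begin{equation}\label{pde}
\partial_t\rho\,=\,\partial_u^2\rho-2\partial_u\{\mc X(\rho)F\}
\end{equation}
with initial condition $\rho_0$. Put $\bb L_t=\partial_u^2+2(1-2\rho_t)F\partial_u$. We use two classical facts (see \cite[Chapters IV and V]{lsu} and \cite[Appendix B]{jm}). First, $\rho$ is smooth on $[0,T]\times\bb T$ and stays in a compact subset of $(0,1)$. Second, for smooth $\psi$ and $t\le T$, the backward equation $(\partial_s+\bb L_s)v_s=\psi_s$, $v_t=0$, has a smooth solution on $[0,t]\times\bb T$.

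Let $\mu_t$ be the Bernoulli product measure on $\Omega_n$ with means $\rho_t(x/n)$. Let $p_t=f_t\mu_t$ be the law of $\eta_t$. The relative entropy and the density fluctuation field are
\[
H_n(t)=\int f_t\log f_t\,d\mu_t,\qquad X_t^n(v)=\frac1{\sqrt n}\sum_{x\in\bb T_n}\Big[\eta_t(x)-\rho_t\Big(\frac xn\Big)\Big]v\Big(\frac xn\Big).
\]
Throughout the paper we make the following assumption.

\smallskip\noindent
\textbf{(A)} \emph{$H_n(0)=O(1)$, and there is a Gaussian random field $X_0$ such that $X_0^n(v)$ converges in law to $X_0(v)$ for every $v\in C^\infty(\bb T)$.}
\smallskip

This holds under the hypotheses of \cite{fx}, where $X_0^n$ converges in a Sobolev space of negative order.

As in \cite{fx,jm}, let $\{X_t:t\in[0,T]\}$ be the solution of the stochastic heat equation started from $X_0$. This is the continuous distribution-valued process such that, for every $v\in C^\infty([0,T]\times\bb T)$,
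\begin{equation}\label{mp}
M_t(v)\,=\,X_t(v_t)-X_0(v_0)-\int_0^tX_s\big((\partial_s+\bb L_s)v_s\big)\,ds
\end{equation}
is a continuous martingale in the filtration of $X$, with quadratic variation $\int_0^t\int_{\bb T}2\mc X(\rho_s)(\partial_uv_s)^2\,du\,ds$. We need the fluctuation theorem of Jara and Menezes only in the following integrated form, which is proved in Subsection \ref{appCLT}.

\begin{theorem}[Jara--Menezes]\label{CLT}
For every $\psi\in C^\infty([0,T]\times\bb T)$, the process $\int_0^\cdot X_s^n(\psi_s)\,ds$ converges in distribution in $C([0,T],\bb R)$ to $\int_0^\cdot X_s(\psi_s)\,ds$, and the latter process is Gaussian.
\end{theorem}

\subsection{Additive functionals}
Fix an integer $R\ge1$ and a function $h$ of the variables $\eta(x)$, $x\in\Lambda:=\{-R,\dots,R\}$. Let $\varphi_h(\beta)$ be its mean under the Bernoulli product measure of density $\beta$. Fix a smooth $q:[0,T]\to(0,\infty)$ and define $\Gamma_n^h$ by \eqref{Gamma}.

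Let $\phi\ge0$ be a smooth function on $\bb R$ which vanishes outside $(0,1)$ and has integral one. For $\varepsilon\in(0,1)$, regard $\phi_\varepsilon(u)=\varepsilon^{-1}\phi(u/\varepsilon)$ as a function on $\bb T$, and set
\begin{gather*}
\psi_s^\varepsilon(u)\,=\,\phi_\varepsilon(u)\,\frac{\mc X(\rho_s(0))\,\varphi_h'(\rho_s(0))}{q_s\,\mc X(\rho_s(u))},\\
Z_n^{h,\varepsilon}(t)=\int_0^tX_s^n(\psi_s^\varepsilon)\,ds,\qquad Z^{h,\varepsilon}(t)=\int_0^tX_s(\psi_s^\varepsilon)\,ds.
\end{gather*}
The next two statements are Theorems 2.5 and 2.6 of \cite{fx}. The occupation time of the origin is the case $h(\eta)=\eta(0)$.

\begin{theorem}\label{limith}
Assume \emph{(A)}. As $\varepsilon\to0$, $Z^{h,\varepsilon}$ converges in distribution in $C([0,T],\bb R)$, with the uniform topology, to a Gaussian process $Z^h$.
\end{theorem}

\begin{theorem}\label{timeh}
Assume \emph{(A)}. As $n\to\infty$, $\Gamma_n^h$ converges in distribution to the same process $Z^h$ in $C([0,T],\bb R)$, and hence in $D([0,T],\bb R)$, with the uniform topology.
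\end{theorem}

\section{A local replacement lemma}\label{sec3}

Constants $C$, and those implicit in $O(\cdot)$, may depend on the data fixed above and on $\sup_nH_n(0)$. They do not depend on $n$, $\varepsilon$, the time or the sites. Functions of $(t,\eta)$ are assumed continuous in $t$, and their arguments are often omitted. In particular we write
\[
m_x=\rho_t\Big(\frac xn\Big),\qquad\overline\eta(x)=\eta(x)-m_x,\qquad w_x=\frac{\overline\eta(x)}{\mc X(m_x)},\qquad w_A=\prod_{x\in A}w_x.
\]
Then $|w_x|\le C$ and $|m_{x+1}-m_x|\le C/n$. Let $E_t$ denote expectation with respect to $p_t$. The cost of a replacement is measured by the seminorm
\[
\|V\|_*\,:=\,\bb E\Big[\sup_{t\le T}\Big|\sqrt n\int_0^tV(s,\eta_s)\,ds\Big|\Big],
\]
which satisfies
\begin{equation}\label{triv}
\|V\|_*\,\le\,\sqrt n\int_0^TE_t|V|\,dt.
\end{equation}

For fixed $n$, the quantities estimated in the statements of this section are continuous in $p_0$. By convexity, replacing $p_0$ with $(1-\delta)p_0+\delta\mu_0$ does not increase $H_n(0)$. In their proofs we may therefore assume that $p_0$, and hence every $p_t$, is strictly positive.

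\subsection{Decomposition of the local function $h$}
Write $h$ as a polynomial $P$ which is affine in each variable $\eta(x)$, $x\in\Lambda$. Then $\varphi_h(\beta)=P(\beta,\dots,\beta)$. Take $\beta=\rho_t(0)$ and expand $P$ around $(\beta,\dots,\beta)$. Since $\eta(x)-\beta=\mc X(\beta)w_x+O(1/n)$ for $x\in\Lambda$, we get
\begin{equation}\label{dec}
\frac{h-\varphi_h(\rho_t(0))}{q_t}\,=\sum_{\varnothing\ne A\subset\Lambda}a_A(t)\,w_A+O(1/n),
\end{equation}
with bounded coefficients $a_A(t)=q_t^{-1}\mc X(\beta)^{|A|}(\prod_{x\in A}\partial_x)P(\beta,\dots,\beta)$. By the chain rule, $\sum_{x\in\Lambda}a_{\{x\}}(t)=q_t^{-1}\mc X(\beta)\varphi_h'(\beta)$. Therefore
\begin{equation}\label{field}
X_t^n(\psi_t^\varepsilon)\,=\,\sqrt n\sum_{x\in\Lambda}a_{\{x\}}(t)\sum_{0<y<\varepsilon n}\pi_yw_y,\qquad\pi_y:=\frac1n\phi_\varepsilon\Big(\frac yn\Big).
\end{equation}

\subsection{Entropy estimate and related results}
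Let
\[
D_n(t)\,=\,\sum_{x\in\bb T_n}\int\big(\nabla_x\sqrt{f_t}\,\big)^2d\mu_t.
\]
The following bound is the one-dimensional case of \cite[Theorem 2.2]{jm}, with the dissipation term kept. It is proved in Subsection \ref{appEnt}. The rest of the present subsection does not depend on it.

\begin{theorem}[Jara--Menezes]\label{ent}
We have $\sup_{t\le T}H_n(t)+n^2\int_0^TD_n(t)\,dt\le C$.
\end{theorem}

The entropy controls sums of martingale differences in space.

\begin{lemma}\label{subg}
Let $x_1,\dots,x_\ell$ be distinct sites, and let each $b_i$ be a function of $\eta(x_1),\dots,\eta(x_{i-1})$. Put $N=\sum_ib_iw_{x_i}$ and $B=\sum_ib_i^2$. Then
\[
E_t[N]\,\le\,H_n(t)+CE_t[B],\qquad E_t[N^2]\,\le\,C\|B\|_\infty\big(1+H_n(t)\big).
\]
\end{lemma}

\begin{proof}
Under $\mu_t$ the $w_x$ are independent, centered and bounded. By Hoeffding's lemma there is a constant $\kappa$ such that $\int e^{\lambda w_x}d\mu_t\le e^{\kappa\lambda^2}$ for all $\lambda\in\bb R$. Integrating out $\eta(x_\ell),\dots,\eta(x_1)$ in this order gives $\int e^{\lambda N-\kappa\lambda^2B}d\mu_t\le1$. The first claim follows from the case $\lambda=1$ and the entropy inequality $E_t[V]\le H_n(t)+\log\int e^Vd\mu_t$.

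For the second, average the bound $\int e^{\lambda N}d\mu_t\le e^{\kappa\lambda^2\|B\|_\infty}$ over a centered Gaussian $\lambda$ of variance $(4\kappa\|B\|_\infty)^{-1}$. This gives $\int\exp\{N^2/(8\kappa\|B\|_\infty)\}\,d\mu_t\le\sqrt2$, and the entropy inequality applies again.
\end{proof}

The dissipation enters through the bounded functions
\[
j_x\,=\,\frac{\eta(x)(1-\eta(x+1))}{m_x(1-m_{x+1})}-\frac{\eta(x+1)(1-\eta(x))}{m_{x+1}(1-m_x)}.
\]
They are normalized so that \emph{$j_x(\eta)\mu_t(\eta)$ changes sign under $\eta\mapsto\eta^x$}. Checking the four values of $(\eta(x),\eta(x+1))$ gives
\begin{equation}\label{grad}
w_x-w_{x+1}\,=\,j_x+(m_{x+1}-m_x)\,w_xw_{x+1},
\end{equation}
which is the identity behind the integration by parts formula of \cite{jm}. If $\theta_x$ are functions with $\nabla_x\theta_x=0$ for each $x$, then
\begin{equation}\label{CS}
\sum_x\int|\theta_xj_x\nabla_xf_t|\,d\mu_t\,\le\,C\,\Big(D_n(t)\sum_xE_t[\theta_x^2]\Big)^{1/2}.
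\end{equation}
To see this, write $\nabla_xf_t=(\sqrt{f_t(\eta^x)}+\sqrt{f_t(\eta)})\,\nabla_x\sqrt{f_t}$, apply the Cauchy--Schwarz inequality, and use that $\theta_x^2|j_x|\mu_t$ is invariant under $\eta\mapsto\eta^x$.

\subsection{Replacement lemma}
All replacements follow from the next estimate, which is proved in Subsection \ref{sec34}.

\begin{lemma}[Two-site estimate]\label{two}
Let $x\le y<x+n$ be integers, and suppose that $g(t,\eta)$ does not depend on $\eta(x),\dots,\eta(y)$. Then
\[
\|g\,(w_x-w_y)\|_*\,\le\,C\|g\|_\infty\sqrt{(y-x)/n}.
\]
\end{lemma}

\begin{corollary}\label{high}
Let $A$ be a subset of a translate of $\Lambda$ with $|A|\ge2$, and let $a$ be a function of time only. Then $\|a\,w_A\|_*\le C\|a\|_\infty n^{-1/6}$.
\end{corollary}

\begin{proof}
Assume $\|a\|_\infty=1$. Let $x=\min A$, $y=\max A$, $g=a\,w_{A\setminus\{x,y\}}$ and $\ell=\lceil n^{2/3}\rceil$. For $1\le i,k\le\ell$,
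\[
a\,w_A-g\,w_{x-i}w_{y+k}\,=\,g\,w_x\,(w_y-w_{y+k})+g\,w_{y+k}\,(w_x-w_{x-i}).
\]
Since $2\ell+2R<n$ for large $n$, Lemma \ref{two} applies to both terms on the right. Averaging over $i$ and $k$, we obtain
\[
\|a\,w_A-g\,W_-W_+\|_*\le C\sqrt{\ell/n},\qquad W_-=\frac1\ell\sum_{i=1}^\ell w_{x-i},\quad W_+=\frac1\ell\sum_{k=1}^\ell w_{y+k}.
\]
Lemma \ref{subg} and Theorem \ref{ent} give $E_t[W_\pm^2]\le C/\ell$. Hence $\|g\,W_-W_+\|_*\le C\sqrt n/\ell$ by \eqref{triv}. Both bounds are of order $n^{-1/6}$.
\end{proof}

\begin{lemma}[Local replacement lemma]\label{rep}
For $0<\varepsilon\le1/2$,
\[
\bb E\big\|\Gamma_n^h-Z_n^{h,\varepsilon}\big\|_\infty\,\le\,C\Big(\sqrt\varepsilon+n^{-1/6}+\frac1{\varepsilon\sqrt n}\Big).
\]
\end{lemma}

\begin{proof}
Compare \eqref{dec} with \eqref{field}. By \eqref{triv} and Corollary \ref{high}, the remainder in \eqref{dec} and the terms with $|A|\ge2$ contribute at most $Cn^{-1/6}$. What is left is the sum over $x\in\Lambda$ of
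\[
a_{\{x\}}\Big(w_x-\sum_y\pi_yw_y\Big)\,=\,\sum_y\pi_y\,a_{\{x\}}(w_x-w_y)+\Big(1-\sum_y\pi_y\Big)a_{\{x\}}w_x.
\]
Here $\sum_y\pi_y\le\|\phi\|_\infty$ and $|x-y|\le\varepsilon n+R$. By Lemma \ref{two}, the first term on the right has seminorm at most $C\sqrt{\varepsilon+R/n}$. The Riemann sum $\sum_y\pi_y$ differs from $1$ by at most $\|\phi'\|_{L^1}/(\varepsilon n)$, so by \eqref{triv} the second term has seminorm at most $C/(\varepsilon\sqrt n)$.
\end{proof}

\subsection{Proof of the two-site estimate}\label{sec34}
We first prove a maximal inequality of Kipnis--Varadhan type for the non-stationary process.

\begin{lemma}\label{max}
Let $\theta_x(t,\eta)$, $x\in\bb T_n$, satisfy $\nabla_x\theta_x=0$ and $\sum_x\theta_x^2\le K^2$ for some number $K\ge0$. Then $\|\sum_x\theta_xj_x\|_*\le CK/\sqrt n$.
\end{lemma}

\begin{proof}
The reversed process $\{\eta_{(T-r)-}:r\in[0,T]\}$ is a time-inhomogeneous Markov chain. By Bayes' rule, at time $r=T-t$ it jumps from $\eta$ to $\eta^x$ at rate $n^2\hat c_x(t,\eta)$, where
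\begin{equation}\label{rates}
\hat c_x\,=\,c_x(\eta^x)\frac{p_t(\eta^x)}{p_t(\eta)}\,=\,c_x^*\Big(1+\frac{\nabla_xf_t}{f_t}\Big),\qquad c_x^*\,:=\,c_x(\eta^x)\frac{\mu_t(\eta^x)}{\mu_t(\eta)}.
\end{equation}
For fixed $n$ these rates are bounded, because $p_t>0$ on $[0,T]$. Define
\[
\omega_x\,=\,\frac{\theta_xj_x}{c_x+c_x^*}.
\]
Under $\eta\mapsto\eta^x$, the functions $\theta_x$ and $(c_x+c_x^*)\mu_t$ are invariant, while $j_x\mu_t$ changes sign. Hence $\omega_x(t,\eta^x)=-\omega_x(t,\eta)$. Moreover $|\omega_x|\le C|\theta_x|$.

Give the weight $\omega_x(s,\eta_{s-})$ to a jump across $\{x,x+1\}$ at time $s$, and let $Y_t$ be the total weight of the jumps in $[0,t]$. The reversed chain makes the same jump starting from $\eta_s$, and $\omega_x(s,\eta_s)=-\omega_x(s,\eta_{s-})$. Compensating the jumps of each chain, we find that
\begin{align*}
\mc M_t&=Y_t-n^2\int_0^t\sum_xc_x\omega_x\,ds,\\
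\hat{\mc M}_r&=-\big(Y_T-Y_{(T-r)-}\big)-n^2\int_{T-r}^T\sum_x\hat c_x\omega_x\,ds
\end{align*}
are martingales in the forward and the backward filtration, respectively. The integrands are evaluated at $(s,\eta_s)$. The change of variables $\eta\mapsto\eta^x$ shows that $E_s[\hat c_x\omega_x^2]=E_s[c_x\omega_x^2]$, so
\[
\bb E[\hat{\mc M}_T^2]\,=\,\bb E[\mc M_T^2]\,=\,n^2\int_0^T\sum_xE_s[c_x\omega_x^2]\,ds\,\le\,Cn^2K^2.
\]
For every $t$ which is not a jump time,
\[
\mc M_t+\hat{\mc M}_T-\hat{\mc M}_{T-t}\,=\,-n^2\int_0^t\sum_x(c_x+\hat c_x)\,\omega_x\,ds.
\]
The right-hand side is continuous in $t$. Doob's inequality, applied to each martingale, therefore gives
\[
\Big\|\sum_x(c_x+\hat c_x)\,\omega_x\Big\|_*\,\le\,\frac{\sqrt n}{n^2}\,CnK\,=\,\frac{CK}{\sqrt n}.
\]

It remains to compare this sum with $\sum_x\theta_xj_x$. By \eqref{rates},
\[
\big|(c_x+\hat c_x)\,\omega_x-\theta_xj_x\big|\,=\,\frac{c_x^*}{c_x+c_x^*}\,\frac{|\theta_xj_x\nabla_xf_t|}{f_t}\,\le\,\frac{|\theta_xj_x\nabla_xf_t|}{f_t}.
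\]
The denominator cancels when we integrate against $p_t=f_t\mu_t$. By \eqref{triv}, \eqref{CS} and Theorem \ref{ent}, the difference of the two sums has seminorm at most
\[
CK\sqrt n\int_0^T\sqrt{D_n(t)}\,dt\,\le\,\frac{CK}{\sqrt n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
Summing \eqref{grad} from $x$ to $y-1$ gives
\[
g\,(w_x-w_y)\,=\,\sum_{z=x}^{y-1}g\,j_z+gN,\qquad N=\sum_{z=x}^{y-1}(m_{z+1}-m_z)\,w_zw_{z+1}.
\]
The first sum is estimated by Lemma \ref{max}, with $K=\|g\|_\infty\sqrt{y-x}$. In $N$, the coefficient of $w_{z+1}$ depends only on $\eta(z)$ and is $O(1/n)$. Lemma \ref{subg} and Theorem \ref{ent} give $E_t[N^2]\le C(y-x)/n^2$, and \eqref{triv} yields the required bound on $\|gN\|_*$.
\end{proof}

\section{The limit}\label{sec4}

\begin{proof}[Proof of Theorem \ref{limith}]
Let $0<\varepsilon,\delta\le1/2$. Apply Theorem \ref{CLT} to $\psi^\varepsilon-\psi^\delta$. The uniform norm is continuous and nonnegative, so
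\[
\bb E\|Z^{h,\varepsilon}-Z^{h,\delta}\|_\infty\,\le\,\liminf_{n\to\infty}\bb E\|Z_n^{h,\varepsilon}-Z_n^{h,\delta}\|_\infty\,\le\,C(\sqrt\varepsilon+\sqrt\delta),
\]
where the last step uses Lemma \ref{rep} twice. Thus $Z^{h,\varepsilon}$ is Cauchy in the Banach space $L^1(\bb P;C([0,T],\bb R))$ as $\varepsilon\to0$. Its limit $Z^h$ satisfies
\begin{equation}\label{rate}
\bb E\|Z^{h,\varepsilon}-Z^h\|_\infty\,\le\,C\sqrt\varepsilon,
\end{equation}
and it is Gaussian because each $Z^{h,\varepsilon}$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{timeh}]
Let $\Phi$ be a bounded $1$-Lipschitz function on $C([0,T],\bb R)$. By Theorem \ref{CLT}, $\bb E\Phi(Z_n^{h,\varepsilon})\to\bb E\Phi(Z^{h,\varepsilon})$ for each $\varepsilon$. Lemma \ref{rep} and \eqref{rate} then give
\[
\limsup_{n\to\infty}\big|\bb E\Phi(\Gamma_n^h)-\bb E\Phi(Z^h)\big|\,\le\,C\sqrt\varepsilon.
\]
Letting $\varepsilon\to0$ completes the proof.
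\end{proof}

\section{Appendix}

We prove Theorems \ref{ent} and \ref{CLT}. Both proofs follow the scheme of \cite{jm}. In the first, a summation by parts takes the place of their flow lemma. In the second, the Boltzmann--Gibbs principle is supplied by Corollary \ref{high}. There is no circularity, since Section \ref{sec3} does not use Theorem \ref{CLT}.

The rescaled current across $\{x,x+1\}$ and its mean under $\mu_t$ are
\begin{align*}
I_x&=nc_x\cdot\big(\eta(x)-\eta(x+1)\big)=n\big(\eta(x)-\eta(x+1)\big)+F(\tfrac xn)\big(\eta(x)-\eta(x+1)\big)^2,\\
J_x&=n(m_x-m_{x+1})+F(\tfrac xn)(m_x+m_{x+1}-2m_xm_{x+1}).
\end{align*}
We have $|J_x|\le C$. Taylor's formula and \eqref{pde} give
\begin{equation}\label{cons}
\partial_tm_x+n(J_x-J_{x-1})\,=\,O(1/n).
\end{equation}

\subsection{Proof of Theorem \ref{ent}}\label{appEnt}
Write $H=H_n(t)$ and $D=D_n(t)$. We start with Yau's inequality \cite{y91}. Since $\partial_t\log\mu_t=\sum_xw_x\partial_tm_x$,
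\[
H'\,=\,\int f_t\,L_n\log f_t\,d\mu_t-\sum_xE_t[w_x]\,\partial_tm_x.
\]
The bound $\log r\le2(\sqrt r-1)$ gives $f_t\nabla_x\log f_t\le\nabla_xf_t-(\nabla_x\sqrt{f_t})^2$. With $c_x^*$ as in \eqref{rates}, we have $\int c_x\nabla_xf_t\,d\mu_t=E_t[c_x^*-c_x]$. Checking the four values of $(\eta(x),\eta(x+1))$ shows that $n(c_x^*-c_x)=-J_xj_x$. Hence
\begin{equation}\label{yau}
H'+\frac{n^2}2D\,\le\,-\sum_xE_t\big[nJ_xj_x+w_x\partial_tm_x\big]\,\le\,E_t[Q]+C,
\end{equation}
where the second step uses \eqref{grad} and \eqref{cons}, and
\[
Q=\sum_{x\in\bb T_n}G_xw_xw_{x+1},\qquad G_x=n(m_{x+1}-m_x)J_x=O(1).
\]

To estimate $E_t[Q]$, fix $z$ and list the sites as $z+1,\dots,z+n$. Put $S_x=\sum_{z<y<x}G_yw_y$ and $S=\sum_{y\in\bb T_n}G_yw_y$. Writing $G_xw_x=S_{x+1}-S_x$, summing by parts and using \eqref{grad}, we get
\begin{equation}\label{abel}
Q\,=\,Sw_z+\sum_{x=z+1}^{z+n-1}S_xj_x+\sum_{x=z+1}^{z+n-1}(m_{x+1}-m_x)S_xw_xw_{x+1}+O(1).
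\end{equation}
In these sums $\nabla_xS_x=0$, and Lemma \ref{subg} gives $E_t[S_x^2]\le Cn(1+H)$.

By the antisymmetry of $j_x\mu_t$, we have $E_t[S_xj_x]=-\frac12\int S_xj_x\nabla_xf_t\,d\mu_t$. By \eqref{CS}, the first sum in \eqref{abel} therefore has mean at most
\[
Cn\sqrt{(1+H)D}\,\le\,\frac{n^2}4D+C(1+H).
\]
In the second sum, the coefficient of $w_{x+1}$ depends only on earlier sites and is bounded by $C|S_x|/n$. By the first inequality of Lemma \ref{subg}, this sum has mean at most $H+Cn^{-2}\sum_xE_t[S_x^2]\le C(1+H)$.

These bounds are uniform in $z$, so we may average \eqref{abel} over $z\in\bb T_n$. The term $Sw_z$ then contributes $n^{-1}E_t[S\sum_zw_z]$, which is at most $C(1+H)$ by the Cauchy--Schwarz inequality and Lemma \ref{subg}. Thus \eqref{yau} becomes
\[
H'+\frac{n^2}4D\,\le\,C(1+H).
\]
Gronwall's lemma bounds $H$, and integration in time then bounds $n^2\int_0^TD\,dt$. \qed

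\subsection{Proof of Theorem \ref{CLT}}\label{appCLT}
Here constants may also depend on the test functions. By Lemma \ref{subg} and Theorem \ref{ent}, $\bb E\int_0^TX_s^n(\psi_s)^2ds\le C$. The processes $\int_0^\cdot X_s^n(\psi_s)\,ds$ are thus bounded in probability in the $1/2$-H\"older norm, hence tight. It remains to identify their finite-dimensional limits.

Fix finitely many times $t_k\in(0,T]$ and numbers $\lambda_k\in\bb R$, and put
\[
\Sigma=\sum_k\lambda_k\int_0^{t_k}X_s(\psi_s)\,ds,\qquad\Sigma_n=\sum_k\lambda_k\int_0^{t_k}X_s^n(\psi_s)\,ds.
\]
Let $v^k$ solve $(\partial_s+\bb L_s)v_s^k=-\lambda_k\psi_s$ on $[0,t_k]$ with $v^k_{t_k}=0$, and extend it smoothly to $[0,T]$. Put $v_s=\sum_kv_s^k\mathbf 1\{s\le t_k\}$. By \eqref{mp}, $\Sigma=X_0(v_0)+U_T$, where $U_t=\sum_kM_{t\wedge t_k}(v^k)$. By polarization, the continuous martingale $U$ has deterministic quadratic variation, with
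\[
\langle U\rangle_T\,=\,\sigma^2\,:=\,\int_0^T\!\!\int_{\bb T}2\mc X(\rho_s)(\partial_uv_s)^2\,du\,ds.
\]
Hence $U_T$ is a centered Gaussian variable of variance $\sigma^2$, independent of $X_0$. It follows that $\Sigma$ is Gaussian and that $\bb E e^{i\Sigma}=e^{-\sigma^2/2}\,\bb E e^{iX_0(v_0)}$.

We now do the same for the particle system. For a smooth function $\zeta$, write $\partial^n\zeta(x)=n[\zeta(\frac{x+1}n)-\zeta(\frac xn)]$, so that $L_nX_s^n(\zeta)=n^{-1/2}\sum_xI_x\,\partial^n\zeta(x)$. We have
\begin{equation}\label{square}
\begin{split}
\big(\eta(x)-\eta(x+1)\big)^2={}&m_x+m_{x+1}-2m_xm_{x+1}+(1-2m_{x+1})\,\overline\eta(x)\\
&+(1-2m_x)\,\overline\eta(x+1)-2\,\overline\eta(x)\,\overline\eta(x+1).
\end{split}
\end{equation}
Insert this in $I_x$, sum by parts and use \eqref{cons} for the deterministic terms. The result is
\begin{align*}
(\partial_s+L_n)X_s^n(v_s^k)={}&X_s^n\big((\partial_s+\bb L_s)v_s^k\big)+O(n^{-1/2})\\
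&-\frac2{\sqrt n}\sum_xF(\tfrac xn)\,\partial^nv_s^k(x)\,\overline\eta(x)\,\overline\eta(x+1).
\end{align*}
The last line is $\sqrt n$ times an average of $n$ terms of the form $a(s)w_xw_{x+1}$ with $|a|\le C$. By Corollary \ref{high}, its time integral is $O(n^{-1/6})$ in $L^1$. Dynkin's formula now gives
\[
\Sigma_n\,=\,X_0^n(v_0)+U_T^n+o(1)\quad\text{in }L^1,
\]
where $U^n$ is a martingale started from zero, with jumps of size $O(n^{-3/2})$ and
\[
\langle U^n\rangle_T\,=\,\int_0^T\frac1n\sum_xc_x(\eta_s)\big(\eta_s(x)-\eta_s(x+1)\big)^2\big(\partial^nv_s(x)\big)^2ds\,\le\,C.
\]
By \eqref{square}, Lemma \ref{subg} and Theorem \ref{ent}, $\langle U^n\rangle_T\to\sigma^2$ in $L^1$. (To apply the lemma to the quadratic terms, drop one bond, at a cost $O(1/n)$.)

Since $|e^{ir}-1-ir+r^2/2|\le|r|^3$, It\^o's formula shows that the bounded process $\exp\{iU_t^n+\frac12\langle U^n\rangle_t\}$ is a martingale up to a drift of size $O(n^{-3/2})$. Consequently
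\[
\bb E\exp\Big\{iX_0^n(v_0)+iU_T^n+\tfrac12\langle U^n\rangle_T\Big\}\,=\,\bb E e^{iX_0^n(v_0)}+o(1).
\]
By (A), we conclude that $\bb E e^{i\Sigma_n}\to e^{-\sigma^2/2}\,\bb E e^{iX_0(v_0)}=\bb E e^{i\Sigma}$. As the $\lambda_k$ are arbitrary, the finite-dimensional distributions converge. \qed

\begin{thebibliography}{99}

\bibitem{efx}
D. Erhard, T. Franco and T. Xu. Nonequilibrium joint fluctuations for current and occupation time in the symmetric exclusion process. arXiv:2304.13790.

\bibitem{fo}
H. F\"ollmer. An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems}, Lecture Notes in Control and Inform. Sci. 69, 156--163. Springer, 1985.

\bibitem{fx}
L. R. Fontes and T. Xu. Additive functionals of exclusion processes from non-equilibrium. arXiv:2111.08804.

\bibitem{gj}
P. Gon\c calves and M. Jara. Scaling limits of additive functionals of interacting particle systems. Comm. Pure Appl. Math. 66(5), 649--677, 2013.

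\bibitem{gjs}
P. Gon\c calves, M. Jara and M. Simon. Second order Boltzmann--Gibbs principle for polynomial functions and applications. J. Stat. Phys. 166, 90--113, 2017.

\bibitem{gpv}
M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. Comm. Math. Phys. 118, 31--59, 1988.

\bibitem{jm}
M. Jara and O. Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.

\bibitem{kv}
C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. Comm. Math. Phys. 104(1), 1--19, 1986.

\bibitem{klo}
T. Komorowski, C. Landim and S. Olla. \emph{Fluctuations in Markov Processes: Time Symmetry and Martingale Approximation}. Grundlehren der mathematischen Wissenschaften 345. Springer, 2012.

\bibitem{lsu}
O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva. \emph{Linear and Quasilinear Equations of Parabolic Type}. Translations of Mathematical Monographs 23. Amer. Math. Soc., 1968.

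\bibitem{ls}
C. Landim and S. Sethuraman. Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$. arXiv:2609.37897.

\bibitem{lz}
T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. Ast\'erisque 157--158, 249--271, 1988.

\bibitem{s00}
S. Sethuraman. Central limit theorems for additive functionals of the simple exclusion process. Ann. Probab. 28(1), 277--302, 2000.

\bibitem{xz}
T. Xu and L. Zhao. Nonequilibrium fluctuations for the occupation time of the SSEP in $d\ge2$. arXiv:2512.09424.

\bibitem{y91}
H.-T. Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. Lett. Math. Phys. 22(1), 63--80, 1991.

\bibitem{z}
L. Zhao. Nonequilibrium fluctuations and moderate deviations for the occupation time of the SSEP with Glauber dynamics. arXiv:2604.10509.

\end{thebibliography}
\end{document}
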